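# Completely saturated packings by Baire category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuperberg proved that every uniformly recurrent densest packing of a self-nesting body in $\mathbb R^d$ is limit-equivalent to a completely saturated packing. We give a proof in three short steps, using the Baire category theorem. It needs no deformation of packings and no invariant measures. It works for every body, and it shows that complete saturation is generic in the orbit closure.

## 1. Introduction

A *body* $K\subset\mathbb R^d$ is a nonempty compact set that is the closure of its interior. Fix a closed group $G$ of isometries containing all translations, for example the full isometry group. A *copy* of $K$ is a set $gK$ with $g\in G$. Two copies *overlap* if their interiors meet, and a *packing* is a set of pairwise non-overlapping copies.

For a packing $P$, put $m_P(S)=\sum_{D\in P}\operatorname{vol}(D\cap S)$. Its *density*, when the limit exists, is
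$$\delta(P)=\lim_{r\to\infty}\frac{m_P(B(p,r))}{\operatorname{vol}B(p,r)},$$
which does not depend on $p$. The packing is *densest* ("dense" in [K]) if it has maximum density. It is *uniformly densest* if, in addition, the convergence is uniform in $p$. It is *completely saturated* if there is no $k\ge0$ for which $k$ members can be replaced by $k+1$ copies to give a packing.

Let $X_P$ be the closure of the set of translates of $P$, in the topology recalled in Section 2. Its elements are the *limits* of $P$. Two packings are *limit-equivalent* if each is a limit of the other. A packing is *uniformly recurrent* if it is limit-equivalent to each of its limits.

**Theorem 1.** *Let $P$ be a uniformly recurrent densest packing of any body. Then the completely saturated packings in $X_P$ form a dense $G_\delta$ subset of $X_P$. In particular, $P$ is limit-equivalent to a completely saturated packing.*

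### Previous results

The difficulty is that a sequence of completely saturated packings can converge to one that is not completely saturated. There are two established ways around this.

**Loosening.** G. Fejes Tóth, G. Kuperberg and W. Kuperberg [FKK] proved that completely saturated packings exist when $K$ is *self-nesting*, meaning that a copy of $K$ fits in the interior of $(1+\varepsilon)K$ for every $\varepsilon>0$. The same method gives the main theorem of Kuperberg's paper [K, Theorem 3], which is the last sentence of Theorem 1 for self-nesting bodies.

The method expands the packing and balances the density lost against the density gained by inserting copies. This bounds the frequency of places where the packing is *close to* an improvable one. The bounds are summed over all scales, and a limit is taken with a margin preserved at each scale.

**Invariant measures.** Bowen [Bo] proved existence for every connected body, in Euclidean and hyperbolic space. He showed that an ergodic isometry-invariant measure of maximum density gives full mass to the completely saturated packings. The proof constructs a Borel selection of optimal refillings of a fundamental domain, pushes the measure forward, and averages to restore invariance.

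Bowen, Michelen and Perkins [BMP] recently used a measure-improvement strategy for weak Poisson factors of ball packings in hyperbolic space. For Euclidean balls, Muraz and Verger-Gaugry [MV] gave a further existence proof using Marcinkiewicz spaces.

### What is new

The contribution is the proof in Section 3. It never considers packings that are merely close to improvable, so the expansion, the self-nesting hypothesis and the frequency estimates all disappear. It modifies only one packing, so it needs no measure on the space of packings and no measurable selection.

To my knowledge, this argument and the genericity statement have not appeared before. Bowen's method could also be adapted to remove self-nesting from Kuperberg's theorem, so I do not claim that this removal was out of reach. Two ideas are borrowed. Improving a packing in many disjoint regions at once appears in [FKK] and [Bo]. Covering a minimal system by finitely many translates of an open set is classical topological dynamics, going back to Birkhoff.

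Sections 4 and 5 are not needed for Theorem 1. They treat non-recurrent densest packings, existence, and the variants mentioned in [K], such as coverings.

## 2. The space of packings

We recall the standard setting. Every copy contains a ball of a fixed radius. Hence the number of members of a packing that meet a cube is bounded in terms of $K$ and the side of the cube. Give the set of copies the Hausdorff metric.

**(T1)** *The copies contained in a given compact set form a compact set. If $D_j\to D$ and $E_j\to E$, and $D_j$ never overlaps $E_j$, then $D$ does not overlap $E$. In particular, $D\ne E$.*

Indeed, if the copies $g_jK$ stay in a compact set, then $g_j\to g\in G$ along a subsequence. Along it, $g_jK\to gK$, and each interior point of $gK$ is eventually interior to $g_jK$. Both claims follow.

**(T2)** *The packings form a compact metrizable space, on which translations act by homeomorphisms. In this space, $Q_j\to Q$ if and only if*

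1. *every member of $Q$ is a limit of members $D_j\in Q_j$, and*
2. *every limit of members $D_j\in Q_j$ along a subsequence belongs to $Q$.*

This is the Hausdorff topology of [K]. The closed subsets of any locally compact separable metric space form a compact metrizable space under this convergence [Be, Chapter 5]. Apply this to the space of copies, and note that a limit of packings is a packing by (T1).

We also use Baire's theorem: in a compact metric space, a countable intersection of dense open sets is dense.

## 3. Proof of Theorem 1

An *improvement* of a packing $Q$ in a closed cube $C$ is a pair $(A,F)$ of finite packings, all of whose members lie in $C$, such that

- $A\subset Q$ and $|F|=|A|+1$;
- no member of $F$ overlaps a member of $Q\setminus A$.

For $n\ge1$, let $U_n$ be the set of packings that have an improvement in $C_n=[-n,n]^d$. A packing is completely saturated exactly when it belongs to no $U_n$.

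**Step 1. Each $U_n$ is closed.**

Let $Q_j\to Q$, and let $(A_j,F_j)$ be an improvement of $Q_j$ in $C_n$. Pass to a subsequence on which $|A_j|$ is constant and the members of $A_j$ and $F_j$, listed in some order, converge. By (T1), their limits form packings $A$ and $F$ in $C_n$ with $|F|=|A|+1$. By (T2), $A\subset Q$.

Any $D\in Q\setminus A$ is a limit of members $D_j\in Q_j$. Since $D\notin A$, we have $D_j\notin A_j$ for large $j$. So $D_j$ overlaps no member of $F_j$, and by (T1), $D$ overlaps no member of $F$. Thus $Q\in U_n$.

**Step 2. If $P$ is densest, then for each $n$ some translate of $P$ lies outside $U_n$.**

Otherwise $P$ has an improvement in every cube of the tiling $\{C_n+x:x\in2n\mathbb Z^d\}$. Choose one in each cube and make all these replacements at once. The result $P'$ is a packing: a new member overlaps no surviving old member, no other new member of its own cube, and no new member of another cube.

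For every cube $C$ of the tiling, $m_{P'}(C)=m_P(C)+\operatorname{vol}K$. Only $O(r^{d-1})$ cubes meet the boundary of $B(0,r)$, and each contributes a bounded amount. Hence
$$\delta(P')=\delta(P)+\frac{\operatorname{vol}K}{(2n)^d}>\delta(P),$$
a contradiction.

**Step 3. If $P$ is also uniformly recurrent, then $U_n\cap X_P$ has empty interior in $X_P$.**

Suppose that $U_n$ contains a nonempty relatively open subset $V$ of $X_P$. By uniform recurrence, each $Q\in X_P$ satisfies $X_Q=X_P$, so some translate of $Q$ lies in $V$. Thus the translates of $V$ cover $X_P$. By compactness, finitely many of them do, say $V+x_1,\dots,V+x_s$.

Choose $m$ so that $C_m$ contains all the cubes $C_n+x_i$. A packing in $V+x_i$ has an improvement in $C_n+x_i$, and hence in $C_m$. So $X_P\subset U_m$, contradicting Step 2.

**Conclusion.** By Steps 1 and 3, each set $X_P\setminus U_n$ is open and dense in $X_P$. Their intersection is the set of completely saturated packings in $X_P$. By Baire's theorem it is a dense $G_\delta$, and in particular it is nonempty. Each of its elements is limit-equivalent to $P$, by uniform recurrence. ∎

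## 4. Existence and non-recurrent packings

The following consequence contains the existence of uniformly densest packings [G] and of uniformly recurrent densest packings [K]. It also contains Bowen's existence theorem for Euclidean packings [Bo]. None of these results is used in the proof.

**Corollary 2.** *Let $K$ be any body.*

*(a) A densest packing exists.*

*(b) Every densest packing has a limit that is uniformly recurrent, uniformly densest and completely saturated.*

*(c) A uniformly recurrent packing is densest if and only if it is limit-equivalent to a completely saturated packing.*

*Proof.* All cubes are closed and axis-parallel. Let $N(L)$ be the largest size of a packing inside a cube of side $L$. The ratio $N(L)/L^d$ is bounded, and $N(L)\ge\lfloor L/\ell\rfloor^dN(\ell)$ for all $\ell>0$. So the ratio converges, as $L\to\infty$, to its supremum $\rho$.

Let $Y$ be the set of packings $Q$ such that, for every $L$, every cube of side $L$ meets at least $N(L)$ members of $Q$. For each fixed cube this condition is closed, by (T1) and (T2). Thus $Y$ is compact and translation-invariant.

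*Claim 1: every packing in $Y$ is uniformly densest.*

Put $v=\operatorname{vol}K$ and $\Delta=\operatorname{diam}K$. For a cube $C$ of side $L>2\Delta$,
$$vN(L-2\Delta)\le m_Q(C)\le vN(L+2\Delta).$$
The upper bound holds for every packing $Q$. The lower bound holds for $Q\in Y$, because a copy that meets the concentric cube of side $L-2\Delta$ lies in $C$.

Approximate $B(p,r)$ from inside and outside by cubes of a grid of side $L$. The error is $O(r^{d-1})$ cubes, uniformly in $p$. Let $r\to\infty$ and then $L\to\infty$. It follows that no packing has density above $v\rho$, and that every $Q\in Y$ has density $v\rho$, uniformly in $p$.

*Claim 2: if $Q_n\notin U_n$ for all $n$, then every subsequential limit of $(Q_n)$ lies in $Y$.*

Fix a cube $C$ of side $L$. For large $n$, every copy meeting $C$ lies in $C_n$. Then $C$ meets at least $N(L)$ members of $Q_n$. Otherwise we could remove those members and pack one more than that number inside $C$, giving an improvement in $C_n$. This condition on $C$ is closed, so it passes to the limit.

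For (a), take $Q_n$ to be a largest packing inside $C_n$. Compactness and Claim 2 give $Y\ne\emptyset$, and Claim 1 applies.

For (b), let $P$ be densest, and take $Q_n$ to be the translates given by Step 2. Then $X_P\cap Y$ is nonempty, compact and invariant. By compactness and Zorn's lemma, it contains a minimal set $Z$ with these three properties. Each $Q\in Z$ has $X_Q=Z$, so it is uniformly recurrent, and it is uniformly densest by Claim 1. Theorem 1 gives a completely saturated element of $Z$.

For (c), one direction is Theorem 1. Conversely, if $Q$ is completely saturated, Claim 2 with $Q_n=Q$ gives $Q\in Y$. So every limit of $Q$ lies in $Y$ and is densest. ∎

## 5. Coverings, multiplicities, families and weights

Kuperberg notes that his argument extends to these settings. So does ours.

Let $T$ be a nonempty compact metric space indexing bodies $K_t$. Assume that $t\mapsto K_t$ is Hausdorff continuous and that $\{(y,t):y\in\operatorname{int}K_t\}$ is open. Examples are finitely many bodies with all their allowed orientations, and compact families of convex bodies. Let $w:T\to(0,\infty)$ be a continuous weight.

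A *piece based at $x$* is a pair $(x,t)$, representing $x+K_t$ with weight $w(t)$. An *arrangement* is a locally finite multiset of pieces. Arrangements converge when their counting measures on $\mathbb R^d\times T$ converge vaguely, that is, against continuous functions of compact support. Density is the limiting weight per unit volume of the pieces based in $B(0,r)$.

Fix $k\ge1$ and one of the following problems.

- **$k$-fold packing.** An arrangement is *admissible* if every point is interior to at most $k$ pieces. Density is maximized, and replacing $A$ by $F$ has *gain* $w(F)-w(A)$.
- **$k$-fold covering.** An arrangement is *admissible* if every point lies in at least $k$ pieces. Density is minimized, and the gain is $w(A)-w(F)$.

**Theorem 3.** *Let $P$ be a uniformly recurrent admissible arrangement of optimal density. The elements of $X_P$ that allow no finite replacement with positive gain and admissible result form a dense $G_\delta$ in $X_P$.*

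*Proof.* Let $U_n$ consist of the admissible arrangements that allow such a replacement inside $C_n$, with $|A|,|F|\le n$ and gain at least $1/n$.

*Step 1.* The pieces containing a given point form a compact set, and those containing it in their interior form an open set. So admissibility passes to limits. Given $Q_j\to Q$ with $Q_j\in U_n$, extract convergent replacements $(A_j,F_j)\to(A,F)$. As counting measures, $A\le Q$ and $Q_j-A_j+F_j\to Q-A+F$. The gains converge too, so $Q\in U_n$.

*Step 2.* Suppose that every translate of $P$ is in $U_n$. Choose a replacement as in the definition of $U_n$ in each of the disjoint cubes $C_n+x$, $x\in3n\mathbb Z^d$. Any selection of these can be made simultaneously, since each point is affected by at most one.

We select so that the new density exists. Split each row of cubes parallel to the first axis into two half-rows. Moving outward along a half-row, make the $\ell$-th replacement exactly when the gain so far is less than $\ell/n$. Each gain lies in $[1/n,\,n\max w]$, so the gain after $\ell$ cubes is $\ell/n+O(1)$, uniformly over half-rows. The density therefore improves by exactly $1/(n(3n)^d)$, a contradiction.

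*Compactness of $X_P$.* For each $M$, the arrangements with at most $M$ pieces based in every open unit ball form a compact, metrizable, invariant set. It suffices to show that $P$ lies in such a set. For packings this follows from a volume bound, since compactness of $T$ gives a positive lower bound on the inradius of $K_t$.

For coverings, fix a finite arrangement $F_0$ that covers $k$ times the union of all possible pieces based in $B(0,1)$. Choose an integer $M$ with $M\min w\ge w(F_0)+1$. Any $M$ pieces based in $B(p,1)$ can be replaced by $F_0+p$, with gain at least $1$.

Step 2 gives translates $P_n\notin U_n$. For each fixed $p$ and all large $n$, fewer than $M$ pieces of $P_n$ are therefore based in $B(p,1)$. So a subsequence converges to an arrangement $Q$ with fewer than $M$ pieces based in every open unit ball. By uniform recurrence, $P$ is a limit of $Q$, so it obeys the same bound.

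Step 3 and the conclusion of Section 3 now apply unchanged. ∎
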